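\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mb}{M(\cB)}
\newcommand{\mlb}{M_{\mathrm{lin}}(\cB)}

\title{\bf Lorentzian Polynomials and Matroids:\\ The Exact Gap of the Capacity Relaxation}
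\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a homogeneous real stable polynomial of degree $n$ with nonnegative coefficients, and let $\cB$ be a family of multisets of size $n$. Straszak and Vishnoi proposed a convex relaxation, the $\cB$-capacity, for the sum of the coefficients of $g$ over $\cB$. They showed that its worst-case gap $\mb$ is finite for the bases of a certain class of matroids. Later work gives $\mb\le e^{2n}$ for all matroids, and $\mb\le e^n$ for those with a real stable generating polynomial.

We determine $\mb$ for every family $\cB$. For every matroid of rank $n$ it is exactly $n^n/n!$. For a polymatroid it is given by an explicit maximum over the vertices of the base polytope. For all other families it is infinite. The upper bounds hold for all Lorentzian polynomials. As a consequence, the van der Waerden bound for permanents extends to the common bases of any two matroids with no loss in the constant.

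The proof writes $g$ as a mixture of rescalings of itself until a rank constraint becomes tight, and then conditions on that constraint. The costs of the conditioning steps telescope.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many counting problems ask for a partial sum of the coefficients of a polynomial that is easy to evaluate. One is given $g(z)=\sum_\alpha g_\alpha z^\alpha$, in $m$ variables and with nonnegative coefficients, together with a family $\cB\subseteq\N^m$. The goal is to estimate
\[
g_\cB=\sum_{\alpha\in\cB}g_\alpha .
\]
Straszak and Vishnoi \cite{SV17} introduced a convex relaxation for this problem and asked how far from $g_\cB$ it can be. Two examples show what is at stake.

\parag{Permanents and Common Bases.}
If $g$ is the weighted basis generating polynomial of one matroid and $\cB$ is the set of bases of another, then $g_\cB$ is the total weight of the common bases. For two partition matroids this includes the permanent. The theorem of Egorychev and Falikman \cite{Ego81,Fal81}, conjectured by van der Waerden, says that an $n\times n$ doubly stochastic matrix has permanent at least $n!/n^n$. One would like a bound of the same strength for arbitrary matroids.

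\parag{Constrained Sampling.}
If $g$ generates a determinantal point process, or any strongly Rayleigh distribution, then $g_\cB$ is the probability that a sample is feasible. Suppose that the constraints defining $\cB$ hold in expectation. The question is then how small this probability can be.

\parag{Related prior work.}
Gurvits \cite{Gur08,Gur09} solved the case in which $\cB$ is a single point, with the sharp constant. Nikolov and Singh \cite{NS16} treated partition matroids for multilinear $g$. Anari, Oveis Gharan, Saberi and Singh \cite{AOSS17} obtained a gap of at most $e^n$ for uniform matroids of rank $n$.

The main theorems of \cite{SV17} apply to a matroid whose dual is the support of a strongly Rayleigh distribution. They bound the gap by $m^m/m!$ times the ratio of the largest to the smallest probability in that distribution. Independently, Anari and Oveis Gharan \cite{AO17} proved an inequality for pairs of real stable polynomials. It gives $e^n$ when the basis generating polynomial of the matroid is real stable.

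The closest earlier result is that of Anari, Oveis Gharan and Vinzant \cite{AOV21}, who proved that every basis generating polynomial is completely log-concave. Their Corollary~7.2, applied to the product of $g$ and the generating polynomial of the dual matroid, gives a gap of at most $e^{2n}$ for every matroid. This is the best general bound that we know of.

Recently, Chen and Liu \cite{CL26} and OpenAI \cite{Ope26} gave randomized approximation schemes for counting common bases. Bansal, Li, Singh and Xu \cite{BLSX26} gave a deterministic $e^{O(n)}$ rounding algorithm for the associated maximization problem. These algorithmic results do not determine the gap of the counting relaxation.

\parag{Our contribution.}
We compute the gap exactly, for every family of multisets of a given size. For matroids the answer is $n^n/n!$, whatever the matroid and whatever the size of its ground set. This improves the base of the exponent from $e^2$ to the optimal $e$. The exact value also sharpens the bound $e^n$ in the cases where that bound was known.

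\subsection{Statement and Overview of Our Results}

Fix $n\ge1$ and put $\Lambda_n=\{\alpha\in\N^m:\sum_i\alpha_i=n\}$. We identify sets with their indicator vectors, and we write $P(\cB)$ for the convex hull of a nonempty family $\cB$. All polynomials have nonnegative coefficients. The following definitions are from \cite{SV17}.

\begin{definition}[Capacity and Approximation Ratios]
For $\theta\in\R^m_{\ge0}$ let
\[
\capa_\theta(g)=\inf_{z>0}\frac{g(z)}{z^\theta},
\qquad
\capa_\cB(g)=\sup_{\theta\in P(\cB)}\capa_\theta(g).
\]
For $\cB\subseteq\Lambda_n$, let $\mb$ be the supremum of $\capa_\cB(g)/g_\cB$ over all real stable $n$-homogeneous $g$ with $g_\cB>0$. For a family of sets, let $\mlb$ be the same supremum restricted to multilinear $g$.
\end{definition}

Our upper bounds hold for {\em Lorentzian} polynomials. This class contains the homogeneous real stable polynomials and the basis generating polynomials of all matroids; see Section~\ref{sec:prelim}.

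\begin{theorem}[Matroids]\label{thm:matroid}
Let $\cB$ be the set of bases of any matroid of rank $n$. Every Lorentzian polynomial $g$ of degree $n$ satisfies
\[
\frac{n!}{n^n}\,\capa_\cB(g)\;\le\; g_\cB\;\le\;\capa_\cB(g).
\]
The left inequality is an equality for $g=(\sum_{i\in B}z_i)^n$, for any $B\in\cB$. Hence $\mb=n^n/n!$.
\end{theorem}

Straszak and Vishnoi compute $\capa_\cB(g)$ by the ellipsoid method, using an evaluation oracle for $g$ and a separation oracle for $P(\cB)$. Theorem~\ref{thm:matroid} gives the exact approximation ratio of that deterministic algorithm on every matroid.

The proof appears in Section~\ref{sec:counting}; we sketch it here. The arguments of \cite{SV17,AO17,AOV21} encode $\cB$ by a second polynomial. We use only the inequalities that define $P(\cB)$. After polarization, $g$ is multilinear, and we view it as a measure on sets. There are two moves.
\begin{enumerate}
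\item {\bf Mixing.} If the mean of the measure lies in $P(\cB)$, the capacity is simply the total mass. Both the total mass and $g_\cB$ are linear in $g$. We may therefore write $g$ as a mixture of two rescalings of one variable, and push them apart until the variable is frozen or a new rank constraint becomes tight. This costs nothing. If the mean lies outside $P(\cB)$, concavity leads us to a tight constraint directly.
\item {\bf Splitting.} The tight constraints found so far divide the ground set into blocks, each with a prescribed degree. A new one divides a block of degree $a+c$ into blocks of degrees $a$ and $c$. We discard the monomials that do not have these degrees. This costs at most a factor $v(a)v(c)/v(a+c)$, where $v(k)=k!/k^k$.
\end{enumerate}
The costs telescope to at most $1/v(n)$. The polynomial left after a split need not be Lorentzian. It is still Lorentzian in the variables of any one block, and this is all that the next split needs.

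The ingredients have a history. Moving until a constraint becomes tight is the idea of pipage rounding \cite{AS04,CCPV11}, which is also used in \cite{BLSX26}. Writing a measure as a mixture of its tilts is a localization step in the sense of \cite{CE22}. The cost of a single split is the two-variable case of an inequality of Gurvits \cite{Gur09}; see also \cite{BLP23}. What is new here is the way these steps are combined, which loses nothing beyond the splits.

The same proof settles all other families. With $v(0)=1$, define
\begin{equation}\label{eq:K}
K(b_1,\dots,b_p)=\frac{v(b_1)\cdots v(b_p)}{v(b_1+\dots+b_p)}
\qquad (b_1,\dots,b_p\in\N).
\end{equation}
Then $1/K(b)$ is the probability that a multinomial vector with mean $b$ is equal to $b$. In particular $K\ge1$, so $K$ does not decrease when an entry is split in two.

\begin{theorem}[Arbitrary Families]\label{thm:all}
Let $\cB\subseteq\Lambda_n$ be nonempty.
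\begin{enumerate}
\item If $\cB$ is the set of integer bases of an integer polymatroid, then
\[
\mb=\max\{K(\alpha):\alpha\text{ is a vertex of }P(\cB)\},
\]
and $\capa_\cB(g)\le\mb\cdot g_\cB$ for every Lorentzian $g$ of degree $n$.
\item Otherwise $\mb=\infty$. If moreover $\cB$ is a family of sets, then $\mlb=\infty$.
\end{enumerate}
\end{theorem}

Thus a family of sets has a finite gap if and only if it is the set of bases of a matroid. Straszak and Vishnoi \cite[Section~1.2]{SV17} note that they know no nontrivial sufficient condition for families of multisets. Theorem~\ref{thm:all} gives a necessary and sufficient one in the homogeneous case.

For multilinear $g$, only splits along cyclic flats are needed.

\begin{theorem}[Multilinear Polynomials]\label{thm:lin}
Let $\cB$ be the set of bases of a matroid on $[m]$ with rank function $r$ and rank $n$. Let $K_\cZ$ be the maximum of
\[
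K\bigl(r(A_1)-r(A_0),\,\dots,\,r(A_p)-r(A_{p-1})\bigr)
\]
over all chains $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_p=[m]$ in which $A_1,\dots,A_{p-1}$ are cyclic flats. Then $\capa_\cB(g)\le K_\cZ\cdot g_\cB$ for every multilinear Lorentzian $g$ of degree $n$. In particular, $\mlb<e$ for every paving matroid.
\end{theorem}

For a partition matroid with quotas $b_1,\dots,b_p$, every cyclic flat is a union of parts. Hence $K_\cZ\le K(b_1,\dots,b_p)$, which recovers the bound of \cite{NS16}.

We now return to the two examples above.

\begin{corollary}[Constrained Sampling]\label{cor:prob}
Consider a random multiset of size $n$ whose generating polynomial is Lorentzian. If its mean lies in the base polytope of a matroid, then it is a basis of that matroid with probability at least $n!/n^n$.
\end{corollary}

\begin{corollary}[Van der Waerden Bound for Common Bases]\label{cor:vdw}
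Let $\cB_1$ and $\cB_2$ be the sets of bases of two matroids of rank $n$ on $[m]$, and let $\theta\in P(\cB_1)\cap P(\cB_2)$. For every $w\in\R^m_{\ge0}$,
\[
\sum_{S\in\cB_1\cap\cB_2}w^S\;\ge\;\frac{n!}{n^n}\prod_{i:\,\theta_i>0}\Bigl(\frac{w_i}{\theta_i}\Bigr)^{\theta_i}.
\]
In particular, $\sum_{S\in\cB_1\cap\cB_2}\theta^S\ge n!/n^n$.
\end{corollary}

For the row and column partition matroids on the cells of an $n\times n$ matrix, the last inequality is the Egorychev--Falikman bound. So the constant is best possible. Homogeneity can also be dropped, again with an optimal constant.

\begin{corollary}[Arbitrary Degree]\label{cor:nonhom}
Let $\cF$ be either the set of bases or the set of independent sets of a matroid of rank $n$. Every real stable $g$ satisfies $g_\cF\ge e^{-n}\capa_\cF(g)$. For every matroid and both choices of $\cF$, the constant $e^{-n}$ is optimal.
\end{corollary}

\subsection{Discussion}

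Theorem~\ref{thm:all} closes the question of the value of $\mb$. Three neighboring questions are not settled here.

First, Theorem~\ref{thm:lin} is only an upper bound, and we do not compute $\mlb$ for each individual matroid. Its largest value in rank $n$ is $n^n/n!$; see Appendix~\ref{app:lower}.

Second, \cite{SV17} also gives a relaxation for $\max_{S\in\cB}g_S$. In Section~\ref{sec:opt} we show that its gap lies between $n^n/n!$ and $(n^n/n!)^2$ for every matroid. In the worst case this upper bound is only a polynomial factor below the bound $e^{2n}$ that follows from \cite{AOV21}; see also \cite{MNST20}.

Third, Gurvits \cite{Gur09} conjectured a sharp lower bound on $\sum_\alpha\alpha!\,g_\alpha h_\alpha$ in terms of the capacities of two real stable polynomials; see \cite[Conjecture~6.1]{GL21}. We do not prove this conjecture. Our mixing step relies on $\cB$ being described by hard constraints.

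\subsection{Organization of the Paper}

Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:counting} proves all of the upper bounds on the gap and deduces the statements above. Section~\ref{sec:opt} treats the maximization problem. Appendix~\ref{app:lower} contains the matching lower bounds, and Appendix~\ref{app:infinite} handles families that are not polymatroids.

\section{Preliminaries}\label{sec:prelim}

\parag{Real Stable and Lorentzian Polynomials.}
A real polynomial is {\em real stable} if it does not vanish when all of its variables have positive imaginary part. A product of nonzero linear forms with nonnegative coefficients is an example. A homogeneous polynomial $g$ with nonnegative coefficients is {\em Lorentzian} if each derivative $\partial^\alpha g$, including $g$ itself, is either zero or log-concave on the positive orthant. We count the zero polynomial as Lorentzian. This is Gurvits's strong log-concavity \cite{Gur09}. It agrees with the definitions of \cite{AOV21} and \cite{BH20} by \cite[Theorem~2.30]{BH20}.

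\begin{fact}[{\cite[Sections 2 and 3]{BH20}}]\label{fact:lor}
\leavevmode
\begin{enumerate}
\item Homogeneous real stable polynomials with nonnegative coefficients are Lorentzian.
\item The Lorentzian property is preserved by partial derivatives, by nonnegative scalar multiples, by substitutions $g(z)\mapsto g(Ay)$ with $A$ an entrywise nonnegative matrix, and by limits.
\item If $\sum_{k=0}^b q_ks^kt^{b-k}$ is Lorentzian, then the sequence $q_k/\binom bk$ is log-concave and has no internal zeros.
\item Let $g$ be Lorentzian of degree $n$. Its {\em polarization} is obtained by replacing each power $z_i^k$ by $e_k(y_{i1},\dots,y_{in})/\binom nk$, where $e_k$ is the elementary symmetric polynomial. The polarization is Lorentzian.
\item The polynomial $\sum_{S\in\cB}z^S$ is Lorentzian whenever $\cB$ is the set of bases of a matroid. (This was also proved in \cite{AOV21}.)
\end{enumerate}
\end{fact}

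\parag{Capacity.}
For a nonzero polynomial $f$, define its {\em mean} to be $\mu(f)=\sum_\alpha f_\alpha\,\alpha/f(\one)$, where $\one$ is the all-ones vector. Capacity is clearly nondecreasing in the coefficients.

\begin{fact}\label{fact:cap}
Let $f$ be a nonzero polynomial with nonnegative coefficients.
\begin{enumerate}
\item $\capa_\theta(f)\le f(\one)$ for all $\theta$, with equality for $\theta=\mu(f)$.
\item If $\theta'$ lies on the segment from $\theta$ to $\mu(f)$, then $\capa_{\theta'}(f)\ge\capa_\theta(f)$.
\item $f_\cB\le\capa_\cB(f)$ for every nonempty family $\cB$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), take $z=\one$, and note that $f(z)/f(\one)\ge z^{\mu(f)}$ by the weighted AM-GM inequality. For (2), the function $\theta\mapsto\log\capa_\theta(f)$ is an infimum of affine functions. It is therefore concave, and by (1) it is largest at $\mu(f)$. For (3), we may assume $f_\cB>0$. Apply (1) to $\sum_{\alpha\in\cB}f_\alpha z^\alpha$, whose mean lies in $P(\cB)$.
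\end{proof}

\parag{Polymatroids.}
We write $\theta(A)=\sum_{i\in A}\theta_i$. An {\em integer polymatroid} of rank $n$ is a nondecreasing submodular function $\rho:2^{[m]}\to\Z$ with $\rho(\emptyset)=0$ and $\rho([m])=n$. Its base polytope is
\[
B(\rho)=\{\theta\in\R^m_{\ge0}:\ \theta([m])=n,\ \ \theta(A)\le\rho(A)\text{ for all }A\subseteq[m]\}.
\]
Its {\em integer bases} are the integer points of $B(\rho)$.

\begin{fact}[\cite{Edm70,GGMS87,Fuj05}]\label{fact:poly}
\leavevmode
\begin{enumerate}
\item The vertices of $B(\rho)$ are exactly the vectors obtained as follows. Order $[m]$ as $i_1,\dots,i_m$ and set $\alpha_{i_k}=\rho(\{i_1,\dots,i_k\})-\rho(\{i_1,\dots,i_{k-1}\})$. In particular, $B(\rho)$ is the convex hull of the integer bases.
\item Suppose a polytope has its vertices in $\Lambda_n$ and each of its edges is parallel to some $e_i-e_j$. Then it is the base polytope of an integer polymatroid.
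\end{enumerate}
\end{fact}

\parag{Matroids.}
A family of sets is the set of integer bases of an integer polymatroid if and only if it is the set of bases of a matroid. In that case $\rho$ is the rank function. A {\em cyclic flat} is a flat that is a union of circuits. A matroid of rank $n$ is {\em paving} if every circuit has at least $n$ elements. See \cite{Oxl11} for background.

\section{Counting}\label{sec:counting}

We prove one inequality for multilinear polynomials, Proposition~\ref{prop:main}. It is general enough to give both Theorem~\ref{thm:lin} and, after polarization, the upper bound in Theorem~\ref{thm:all}.

\subsection{Chains of Tight Sets}

Let $E$ be a finite set, and let $r:2^E\to\Z$ be nondecreasing and submodular with $r(\emptyset)=0$ and $r(E)=n$. For $\theta\in[0,1]^E$, the {\em slack} of $X\subseteq E$ is
\[
s_\theta(X)=r(X)-\theta(X).
\]
It is submodular in $X$ and affine in $\theta$. Put
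\[
Q=\{\theta\in[0,1]^E:\ \theta(E)=n,\ \ s_\theta(X)\ge0\text{ for all }X\subseteq E\},
\qquad
\cS=\{S\subseteq E: 1_S\in Q\}.
\]

\begin{definition}\label{def:suff}
A family $\cL\subseteq2^E$ containing $\emptyset$ and $E$ is {\em sufficient} if the following holds. Whenever $U\subseteq X\subseteq W$ with $U,W\in\cL$, there is a set $Y\in\cL$ such that $U\subseteq Y\subseteq W$ and $s_\theta(Y)\le s_\theta(X)$ for all $\theta\in[0,1]^E$.
\end{definition}

The family $2^E$ is trivially sufficient. Smaller families give better constants. Fix a sufficient family $\cL$. A {\em chain} $\cC$ is a sequence
\[
\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_p=E
\]
of members of $\cL$. Its {\em blocks} are $P_j=A_j\setminus A_{j-1}$, and their {\em degrees} are $b_j=r(A_j)-r(A_{j-1})$. An {\em extension} of $\cC$ is a chain obtained by inserting one more member of $\cL$. Define
\begin{align*}
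K(\cC)&=K(b_1,\dots,b_p), & K_\cL&=\max_{\cC}K(\cC),\\
H_\cC&=\{\theta\in[0,1]^E:\theta(P_j)=b_j\text{ for all }j\}, & F_\cC&=H_\cC\cap Q.
\end{align*}
Thus $\theta\in[0,1]^E$ lies in $H_\cC$ exactly when every $A_j$ has slack zero.

For a polynomial $g$ in the variables $(z_e)_{e\in E}$, let $g^\cC$ be the sum of those terms of $g$ that have degree $b_j$ in the variables of $P_j$ for every $j$. If $g$ is multilinear and $g^\cC\ne0$, then $\mu(g^\cC)\in H_\cC$.

\subsection{Splitting a Block}

The next lemma is due to Gurvits \cite{Gur09}. We include the short proof.

\begin{lemma}\label{lem:biv}
Let $q(s,t)=\sum_{k=0}^bq_ks^kt^{b-k}$ be Lorentzian, and let $a,c\in\N$ satisfy $a+c=b$. Then
\[
\inf_{s,t>0}\frac{q(s,t)}{s^at^c}\le K(a,c)\,q_a .
\]
\end{lemma}

\begin{proof}
If $a=0$, let $s\to0$, and if $c=0$, let $t\to0$. So assume $a,c>0$ and put $u_k=q_k/\binom bk$. By Fact~\ref{fact:lor}(3), this sequence is log-concave with no internal zeros.

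If $u_a=0$, all nonzero terms lie on one side of $a$, and the infimum is $0$. Otherwise there is a $\lambda>0$ such that $u_k\le u_a\lambda^{k-a}$ for all $k$. Hence $q(s,t)\le u_a\lambda^{-a}(\lambda s+t)^b$. At $s=a/\lambda$ and $t=c$ this gives
\[
\frac{q(s,t)}{s^at^c}\le u_a\,\frac{b^b}{a^ac^c}=K(a,c)\,q_a. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $g$ be Lorentzian of degree $n$, let $\cC'$ be an extension of $\cC$, and let $\theta\in H_{\cC'}$. Then
\[
K(\cC)\,\capa_\theta(g^\cC)\le K(\cC')\,\capa_\theta(g^{\cC'}).
\]
\end{lemma}

\begin{proof}
The extension divides one block $P_j$ into blocks $P'$ and $P''$, of degrees $a$ and $c$ with $a+c=b_j$. By \eqref{eq:K} we have $K(\cC')=K(\cC)K(a,c)$.

Fix $z>0$. In $g$, substitute $sz_e$ for the variable indexed by $e\in P'$, substitute $tz_e$ for $e\in P''$, and substitute $y_kz_e$ for $e\in P_k$ with $k\ne j$. The result is a Lorentzian polynomial in $s$, $t$ and the $y_k$. Let $q(s,t)$ be the coefficient of $\prod_{k\ne j}y_k^{b_k}$ in it. Up to a positive constant, $q$ is obtained by differentiating in the $y_k$ and then setting them to zero. So $q$ is Lorentzian of degree $b_j$, by Fact~\ref{fact:lor}(2).

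The number $q(s,t)$ is the value of $g^\cC$ at the point obtained from $z$ by scaling the coordinates in $P'$ by $s$ and those in $P''$ by $t$. Since $\theta(P')=a$ and $\theta(P'')=c$, we get
\[
q(s,t)\ge\capa_\theta(g^\cC)\,z^\theta s^at^c\qquad\text{for all }s,t>0.
\]
The coefficient of $s^at^c$ in $q$ is $g^{\cC'}(z)$. Lemma~\ref{lem:biv} therefore gives
\[
\capa_\theta(g^\cC)\,z^\theta\le K(a,c)\,g^{\cC'}(z).
\]
Divide by $z^\theta$ and take the infimum over $z$.
\end{proof}

\subsection{Leaving the Polytope}

Call $\theta$ an {\em exit point} of $\cC$ if $\theta\in F_{\cC'}$ for some extension $\cC'$ of $\cC$. The standard uncrossing argument shows that a segment in $H_\cC$ can leave $Q$ only through such a point.

\begin{lemma}\label{lem:exit}
Let $\theta\in F_\cC$ and $\eta\in H_\cC\setminus Q$. Let $\theta'$ be the last point of the segment from $\theta$ to $\eta$ that lies in $Q$. Then $\theta'$ is an exit point of $\cC$.
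\end{lemma}

\begin{proof}
Call a set $X$ {\em blocking} if $s_{\theta'}(X)=0$ and $s_\eta(X)<0$. The segment lies in $H_\cC$, so it can leave $Q$ only by violating one of the finitely many slack constraints. Hence a blocking set exists. No $A_j$ is blocking, because $s_\eta(A_j)=0$.

If $X$ is blocking, then for each $j$ submodularity gives
\[
s_{\theta'}(X\cap A_j)+s_{\theta'}(X\cup A_j)\le0,
\qquad
s_{\eta}(X\cap A_j)+s_{\eta}(X\cup A_j)<0 .
\]
Since $\theta'\in Q$, both terms of the first sum vanish. So at least one of $X\cap A_j$ and $X\cup A_j$ is blocking.

Let $j\in\{1,\dots,p\}$ be the largest index such that some blocking set $X$ contains $A_{j-1}$. Then $X\cup A_j$ is not blocking. This follows from maximality if $j<p$, and from $X\cup A_p=A_p$ if $j=p$. Hence $X\cap A_j$ is blocking, and it lies between $A_{j-1}$ and $A_j$.

By sufficiency there is a set $Y\in\cL$ with $A_{j-1}\subseteq Y\subseteq A_j$, $s_{\theta'}(Y)\le0$ and $s_\eta(Y)<0$. As $\theta'\in Q$, the set $Y$ is blocking, so it is not a member of $\cC$. Inserting it gives an extension $\cC'$ with $\theta'\in F_{\cC'}$.
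\end{proof}

\subsection{The Main Inequality}

\begin{proposition}\label{prop:main}
Let $g$ be a multilinear Lorentzian polynomial of degree $n$ in the variables $(z_e)_{e\in E}$. For every chain $\cC$ and every $\theta\in F_\cC$,
\begin{equation}\label{eq:main}
K(\cC)\,\capa_\theta(g^\cC)\le K_\cL\cdot g_\cS .
\end{equation}
In particular, $\capa_\theta(g)\le K_\cL\cdot g_\cS$ for every $\theta\in Q$.
\end{proposition}

\begin{proof}
The last assertion is the case of the chain $\emptyset\subsetneq E$, for which $K(\cC)=1$, $F_\cC=Q$ and $g^\cC=g$.

We prove \eqref{eq:main} by downward induction on the length of $\cC$. Assume that it holds for all extensions of $\cC$; this is vacuous if there are none. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:exit}
\text{\eqref{eq:main} holds for $\cC$, for every $g$, whenever $\theta$ is an exit point of $\cC$.}
\end{equation}
For the fixed chain $\cC$ we use a second induction, on the number of monomials of $f=g^\cC$. There is nothing to prove if $f=0$. Otherwise let $\mu=\mu(f)\in H_\cC$, and let $\theta\in F_\cC$.

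\medskip\noindent{\em Case 1: $\mu\notin Q$.}
Let $\theta'$ be the last point in $Q$ on the segment from $\theta$ to $\mu$. It is an exit point by Lemma~\ref{lem:exit}, and $\capa_\theta(f)\le\capa_{\theta'}(f)$ by Fact~\ref{fact:cap}(2). Now apply \eqref{eq:exit}.

\medskip\noindent{\em Case 2: $\mu\in Q$.}
By Fact~\ref{fact:cap}(1), it is enough to prove
\begin{equation}\label{eq:mass}
K(\cC)\,f(\one)\le K_\cL\cdot g_\cS .
\end{equation}
Suppose first that $f$ is a single monomial $g_Sz^S$. Then $1_S=\mu\in Q$, so $S\in\cS$ and $f(\one)=g_S\le g_\cS$. Since $K(\cC)\le K_\cL$, inequality \eqref{eq:mass} follows.

Otherwise, some variable $z_e$ occurs in some but not all monomials of $f$. Write $g=G_0+G_1$, where $G_1$ collects the terms containing $z_e$. For $t\in[0,1]$ put
\[
G_t=(1-t)G_0+tG_1,\qquad f_t=G_t^{\,\cC},\qquad \mu_t=\mu(f_t)\in H_\cC .
\]
For $0<t<1$, the polynomial $G_t$ is obtained from $(1-t)g$ by scaling $z_e$ by $t/(1-t)$. Hence $G_t$ is multilinear and Lorentzian, and by taking limits so are $G_0$ and $G_1$. The polynomials $f_0$ and $f_1$ are nonzero and have fewer monomials than $f$. Moreover,
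\[
\mu_t=(1-\lambda_t)\mu_0+\lambda_t\mu_1,
\qquad
\lambda_t=\frac{tf_1(\one)}{(1-t)f_0(\one)+tf_1(\one)},
\]
and $\lambda_t$ increases continuously from $0$ to $1$. Since $Q$ is closed and convex and $\mu_{1/2}=\mu$, the set $\{t:\mu_t\in Q\}$ is an interval $[t_0,t_1]$ containing $1/2$.

Consider the function
\[
\Delta(t)=K_\cL\cdot(G_t)_\cS-K(\cC)\,f_t(\one),
\]
which is affine in $t$. We have $f_t(\one)=\capa_{\mu_t}(f_t)$ by Fact~\ref{fact:cap}(1). So for $t\in[t_0,t_1]$, the inequality $\Delta(t)\ge0$ is exactly \eqref{eq:main} for the polynomial $G_t$ and the point $\mu_t$.

If $t_1=1$, then $\Delta(t_1)\ge0$ by the second induction hypothesis. If $t_1<1$, then $\mu_1\notin Q$, and $\mu_{t_1}$ is the last point in $Q$ on the segment from $\mu$ to $\mu_1$. It is an exit point by Lemma~\ref{lem:exit}, so $\Delta(t_1)\ge0$ by \eqref{eq:exit}. In the same way, $\Delta(t_0)\ge0$.

As $\Delta$ is affine, $\Delta(1/2)\ge0$. Since $G_{1/2}=g/2$, this is \eqref{eq:mass}.
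\end{proof}

\subsection{Cyclic Flats}

\begin{lemma}\label{lem:cyclic}
If $r$ is the rank function of a matroid on $E$, then the family $\cZ$ consisting of $\emptyset$, $E$ and the cyclic flats is sufficient.
\end{lemma}

\begin{proof}
Let $U\subseteq X\subseteq W$ with $U,W\in\cZ$. If $X\in\cZ$, take $Y=X$. Otherwise $U\ne E$ and $W\ne\emptyset$, so $U$ is a (possibly empty) union of circuits and $W$ is a flat.

Let $F$ be the closure of $X$, let $I$ be the set of coloops of the restriction to $F$, and put $Y=F\setminus I$. Then $Y$ is the union of the circuits contained in $F$. It is a flat, because its closure lies in $F$ and contains no element of $I$. Hence $Y\in\cZ$ and $U\subseteq Y\subseteq F\subseteq W$. Since $r(Y)=r(F)-|I|$ and $r(F)=r(X)$, every $\theta\in[0,1]^E$ satisfies
\[
s_\theta(Y)=s_\theta(F)-\bigl(|I|-\theta(I)\bigr)\le s_\theta(F)\le s_\theta(X). \qedhere
\]
\end{proof}

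\subsection{Polarization}

\begin{lemma}\label{lem:polar}
Let $\cB$ be the set of integer bases of an integer polymatroid $\rho$ of rank $n$, and let $K^*$ be the maximum of $K(\alpha)$ over the vertices $\alpha$ of $P(\cB)$. Then $\capa_\cB(g)\le K^*g_\cB$ for every Lorentzian $g$ of degree $n$.
\end{lemma}

\begin{proof}
Let $E=[m]\times[n]$, let $\pi:E\to[m]$ be the projection, and put $r(X)=\rho(\pi(X))$. We have $\pi(X\cup X')=\pi(X)\cup\pi(X')$ and $\pi(X\cap X')\subseteq\pi(X)\cap\pi(X')$. So $r$ is nondecreasing and submodular.

The family $\cL=\{\pi^{-1}(A):A\subseteq[m]\}$ is sufficient, since we may take $Y=\pi^{-1}(\pi(X))$ in Definition~\ref{def:suff}. Its chains correspond to chains of subsets of $[m]$. Extending a chain does not decrease $K$, and by Fact~\ref{fact:poly}(1) the degrees of a maximal chain are the coordinates of a vertex of $P(\cB)$. Hence $K_\cL=K^*$.

Let $\tilde g(y)$ be the polarization of $g$, which is multilinear and Lorentzian by Fact~\ref{fact:lor}(4). A set $S\subseteq E$ belongs to $\cS$ exactly when its count vector $(|S\cap\pi^{-1}(i)|)_{i\in[m]}$ belongs to $\cB$. The coefficients of $\tilde g$ at the sets with count vector $\alpha$ add up to $g_\alpha$. Therefore $\tilde g_\cS=g_\cB$.

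Given $\theta\in P(\cB)$, put $\tilde\theta_{ij}=\theta_i/n\in[0,1]$. Then $\tilde\theta(X)\le\theta(\pi(X))\le r(X)$ for all $X$, and $\tilde\theta(E)=n$. So $\tilde\theta\in Q$. For $y>0$ put $z_i=\prod_jy_{ij}^{1/n}$. The AM-GM inequality gives $e_k(y_{i1},\dots,y_{in})/\binom nk\ge z_i^k$, so $\tilde g(y)\ge g(z)$. Also $y^{\tilde\theta}=z^\theta$. Together with Proposition~\ref{prop:main}, this yields
\[
\capa_\theta(g)\le\capa_{\tilde\theta}(\tilde g)\le K_\cL\cdot\tilde g_\cS=K^*g_\cB. \qedhere
\]
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The right inequality is Fact~\ref{fact:cap}(3). Every vertex $\alpha$ of $P(\cB)$ is a $0/1$ vector, so $K(\alpha)=1/v(n)=n^n/n!$. The left inequality is then Lemma~\ref{lem:polar}. For $g=(\sum_{i\in B}z_i)^n$ we have $g_\cB=n!$, and $\capa_{1_B}(g)=n^n$ by Fact~\ref{fact:cap}(1). This $g$ is real stable, and all real stable $n$-homogeneous polynomials under consideration are Lorentzian. Hence $\mb=n^n/n!$.
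\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part 1 follows from Lemma~\ref{lem:polar}, Fact~\ref{fact:lor}(1) and Lemma~\ref{lem:lower} below. Part 2 is Lemma~\ref{lem:infinite} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Apply Proposition~\ref{prop:main} with $E=[m]$ and the family $\cZ$ of Lemma~\ref{lem:cyclic}. Here $Q=P(\cB)$ and $\cS=\cB$.

In a paving matroid, a nonempty union of circuits has rank at least $n-1$. So all cyclic flats other than $\emptyset$ and $[m]$ are hyperplanes, and a chain contains at most one of them. Thus $K_\cZ\le K(n-1,1)$. This equals $1$ if $n=1$, and it equals $(1+\frac1{n-1})^{n-1}<e$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
The generating polynomial $g$ has $g(\one)=1$ and $\mu(g)\in P(\cB)$. So $\capa_\cB(g)=1$ by Fact~\ref{fact:cap}(1), and Theorem~\ref{thm:matroid} applies.
\end{proof}

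\begin{proof}[Proof of Corollary~\ref{cor:vdw}]
Let $h(z)=\sum_{S\in\cB_2}z^S$, which is Lorentzian by Fact~\ref{fact:lor}(5). Below, products of vectors are coordinatewise. We first recall an estimate from \cite{AOV21}. Write $\theta=\sum_{S\in\cB_2}\lambda_S1_S$ as a convex combination. By continuity, $h$ is log-concave on the closed orthant. So for all $x\ge0$,
\[
h(\theta x)\ge\prod_Sh(1_Sx)^{\lambda_S}=\prod_S(x^S)^{\lambda_S}=x^\theta .
\]
Now let $g(z)=h(wz)$, which is Lorentzian. Given $z>0$, take $x_i=w_iz_i/\theta_i$ if $\theta_i>0$, and $x_i=0$ otherwise. Then
\[
g(z)\ge h(\theta x)\ge z^\theta\prod_{i:\,\theta_i>0}(w_i/\theta_i)^{\theta_i}.
\]
This bounds $\capa_\theta(g)$ from below. Apply Theorem~\ref{thm:matroid} to $g$ and $\cB_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonhom}]
Take $N>\max(n,\deg g)$ and put $\hat g(z_0,z)=z_0^Ng(z/z_0)$. Homogenization preserves real stability for polynomials with nonnegative coefficients \cite[Theorem~4.5]{BBL09}, so $\hat g$ is real stable. Let $\hat\cF=\{(N-|S|,1_S):S\in\cF\}$. Then $\hat g_{\hat\cF}=g_\cF$ and $\capa_{\hat\cF}(\hat g)=\capa_\cF(g)$.

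The family $\hat\cF$ is the set of integer bases of a polymatroid $\rho$ on $\{0\}\cup[m]$. Let $r$ be the rank function of the matroid, and put $\rho(A)=r(A)$ for $A\subseteq[m]$. In the case of bases put $\rho(A\cup\{0\})=r(A)+N-n$, and in the case of independent sets put $\rho(A\cup\{0\})=N$. A vertex coming from a set of size $k\le n$ has
\[
K=\frac{v(N-k)}{v(N)}=\prod_{l=N-k}^{N-1}\Bigl(1+\frac1l\Bigr)^{l}.
\]
By Theorem~\ref{thm:all}, $M(\hat\cF)=v(N-n)/v(N)\le e^n$. This proves the inequality.

As $N\to\infty$, we have $M(\hat\cF)\to e^n$. The polynomials used in Lemma~\ref{lem:lower} are powers of linear forms, and they remain real stable when we set $z_0=1$. So the constant is optimal.
\end{proof}

\section{Optimization}\label{sec:opt}

Let $\cB$ be the set of bases of a matroid of rank $n$. To estimate $\max_{S\in\cB}g_S$, Straszak and Vishnoi use the relaxation
\[
\mathrm{REL}(g)=\sup_{x\in P(\cB)}\capa_\cB\bigl(g(x_1z_1,\dots,x_mz_m)\bigr).
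\]
They bound its gap by $\mb\cdot A(\cB)$, where $A(\cB)=\max_{x\in P(\cB)}\sum_{S\in\cB}x^S$. We repeat their argument with the new constants.

\begin{corollary}
For every matroid of rank $n$ and every Lorentzian $g$ of degree $n$,
\[
\max_{S\in\cB}g_S\;\le\;\mathrm{REL}(g)\;\le\;\frac{n^n}{n!}\,A(\cB)\,\max_{S\in\cB}g_S,
\qquad\text{and}\qquad A(\cB)\le\frac{n^n}{n!}.
\]
If $g$ is multilinear, the factor $n^n/n!$ in front of $A(\cB)$ can be replaced by $K_\cZ$.
\end{corollary}

\begin{proof}
Taking $x=1_S$ and using Fact~\ref{fact:cap}(3) gives $\mathrm{REL}(g)\ge g_S$. For $x\in P(\cB)$, the polynomial $g(x_1z_1,\dots,x_mz_m)$ is Lorentzian. Its coefficients over $\cB$ add up to
\[
\sum_{S\in\cB}x^Sg_S\le A(\cB)\max_{S\in\cB}g_S .
\]
Apply Theorem~\ref{thm:matroid}, or Theorem~\ref{thm:lin} in the multilinear case. Finally, $n!\sum_{S\in\cB}x^S\le(\sum_ix_i)^n=n^n$.
\end{proof}

The polynomial $(\sum_{i\in B}z_i)^n$ shows that the gap is at least $n^n/n!$ for every matroid.

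The generating polynomial of the $n\times n$ principal minors of a positive semidefinite matrix is multilinear and real stable. So for subdeterminant maximization under a paving matroid constraint, the gap is at most $e\cdot n^n/n!$. More generally, suppose that every chain in Theorem~\ref{thm:lin} has at most $p$ blocks. The estimates $v(n)\ge e^{-n}$ and $v(k)\le e\sqrt{n}\,e^{-k}$ for $0\le k\le n$ give $K_\cZ\le(e\sqrt n)^p$. For bounded $p$ and multilinear $g$, the gap is therefore at most $e^nn^{O(1)}$.

\begin{thebibliography}{BLSX26}
\small

\bibitem[AO17]{AO17} N.~Anari and S.~Oveis Gharan. A generalization of permanent inequalities and applications in counting and optimization. In {\em STOC}, 2017. arXiv:1702.02937.

\bibitem[AOSS17]{AOSS17} N.~Anari, S.~Oveis Gharan, A.~Saberi and M.~Singh. Nash social welfare, matrix permanent, and stable polynomials. In {\em ITCS}, 2017.

\bibitem[AOV21]{AOV21} N.~Anari, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids. {\em Duke Math. J.} 170, 2021. Numbering as in arXiv:1807.00929.

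\bibitem[AS04]{AS04} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. {\em J. Comb. Optim.} 8, 2004.

\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en and T.~Liggett. Negative dependence and the geometry of polynomials. {\em J. Amer. Math. Soc.} 22, 2009.

\bibitem[BH20]{BH20} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. {\em Ann. of Math.} 192, 2020.

\bibitem[BLP23]{BLP23} P.~Br\"and\'en, J.~Leake and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. {\em Israel J. Math.} 253, 2023.

\bibitem[BLSX26]{BLSX26} N.~Bansal, W.~Li, M.~Singh and Y.~Xu. Iterative rounding for determinant maximization and real stable polynomials. arXiv:2612.11506, 2026.

\bibitem[CCPV11]{CCPV11} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. {\em SIAM J. Comput.} 40, 2011.

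\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In {\em FOCS}, 2022.

\bibitem[CL26]{CL26} X.~Chen and K.~Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem[COSW04]{COSW04} Y.-B.~Choe, J.~Oxley, A.~Sokal and D.~Wagner. Homogeneous multivariate polynomials with the half-plane property. {\em Adv. in Appl. Math.} 32, 2004.

\bibitem[Edm70]{Edm70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In {\em Combinatorial Structures and their Applications}, Gordon and Breach, 1970.

\bibitem[Ego81]{Ego81} G.~P.~Egorychev. The solution of van der Waerden's problem for permanents. {\em Adv. Math.} 42, 1981.

\bibitem[Fal81]{Fal81} D.~I.~Falikman. Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix. {\em Mat. Zametki} 29, 1981.

\bibitem[Fuj05]{Fuj05} S.~Fujishige. {\em Submodular Functions and Optimization}. Second edition, Elsevier, 2005.

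\bibitem[GGMS87]{GGMS87} I.~Gelfand, M.~Goresky, R.~MacPherson and V.~Serganova. Combinatorial geometries, convex polyhedra, and Schubert cells. {\em Adv. Math.} 63, 1987.

\bibitem[GL21]{GL21} L.~Gurvits and J.~Leake. Counting matchings via capacity-preserving operators. {\em Combin. Probab. Comput.} 30, 2021. Numbering as in arXiv:1804.04351.

\bibitem[Gur08]{Gur08} L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. {\em Electron. J. Combin.} 15, R66, 2008.

\bibitem[Gur09]{Gur09} L.~Gurvits. On multivariate Newton-like inequalities. In {\em Advances in Combinatorial Mathematics}, Springer, 2009. arXiv:0812.3687.

\bibitem[MNST20]{MNST20} V.~Madan, A.~Nikolov, M.~Singh and U.~Tantipongpipat. Maximizing determinants under matroid constraints. In {\em FOCS}, 2020. arXiv:2004.07886.

\bibitem[NS16]{NS16} A.~Nikolov and M.~Singh. Maximizing determinants under partition constraints. In {\em STOC}, 2016.

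\bibitem[Ope26]{Ope26} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, 2026.

\bibitem[Oxl11]{Oxl11} J.~Oxley. {\em Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem[SV17]{SV17} D.~Straszak and N.~K.~Vishnoi. Real stable polynomials and matroids: optimization and counting. In {\em STOC}, 2017. arXiv:1611.04548.

\end{thebibliography}

\appendix

\section{Lower Bounds on the Gap}\label{app:lower}

\begin{lemma}\label{lem:lower}
For every nonempty $\cB\subseteq\Lambda_n$ and every vertex $\alpha$ of $P(\cB)$, we have $\mb\ge K(\alpha)$.
\end{lemma}

\begin{proof}
Choose $c\in\R^m$ such that $\langle c,\beta\rangle<\langle c,\alpha\rangle$ for all $\beta\in\cB\setminus\{\alpha\}$. For $t>0$, the polynomial
\[
g(z)=\Bigl(\sum_i\alpha_it^{c_i}z_i\Bigr)^n
\]
is real stable. By the weighted AM-GM inequality, $\capa_\alpha(g)\ge n^nt^{\langle c,\alpha\rangle}$. On the other hand $g_\cB>0$, and as $t\to\infty$,
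\[
g_\cB=\Bigl(n!\prod_i\frac{\alpha_i^{\alpha_i}}{\alpha_i!}+o(1)\Bigr)t^{\langle c,\alpha\rangle}.
\]
The ratio of these two expressions tends to $K(\alpha)$.
\end{proof}

The value $n^n/n!$ is also attained by a multilinear polynomial for a suitable matroid. Let $\cB$ consist of the subsets of $[n]\times[n]$ with exactly one cell in each row, and let $g=\prod_{j=1}^n\sum_{i=1}^nz_{ij}$. Then $g_\cB=n!$. The mean of $g$ has all coordinates equal to $1/n$ and lies in $P(\cB)$. Hence $\capa_\cB(g)=g(\one)=n^n$.

\section{Families That Are Not Polymatroids}\label{app:infinite}

The construction below extends the four-element example given in \cite{SV17}.

\begin{lemma}\label{lem:infinite}
If a nonempty family $\cB\subseteq\Lambda_n$ is not the set of integer bases of an integer polymatroid, then $\mb=\infty$. If moreover $\cB$ is a family of sets, then $\mlb=\infty$.
\end{lemma}

\begin{proof}
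Fix $L>0$. We first find a product $p$ of $n$ nonzero linear forms with nonnegative coefficients such that
\begin{equation}\label{eq:bad}
\capa_\cB(p)>L\,p_\cB .
\end{equation}
By Fact~\ref{fact:poly}(2), one of the following two cases occurs.

\medskip\noindent{\em Case 1: $P(\cB)$ contains an integer point $\beta\notin\cB$.}
Take $p=z^\beta$. Then $\capa_\cB(p)=1$ and $p_\cB=0$. This case cannot occur for a family of sets.

\medskip\noindent{\em Case 2: $P(\cB)$ has an edge that is not parallel to any $e_i-e_j$.}
Let $\alpha$ be an endpoint of the edge, and let $\alpha+d$ be the next integer point on it. Write $d=d^+-d^-$, where $d^+,d^-\in\N^m$ have disjoint supports. The coordinates of $d$ add up to zero, so
\[
d^+=e_{i_1}+\dots+e_{i_k},\qquad d^-=e_{j_1}+\dots+e_{j_k}
\]
for some $k$, with repetitions allowed. The assumption on the edge gives $k\ge2$. Put $\gamma=\alpha-d^-\in\N^m$ and
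\[
q(z)=z^\gamma\,(z_{i_1}+z_{i_2})(z_{j_1}+z_{j_2})\prod_{l=3}^k(z_{i_l}+z_{j_l}).
\]
This is a product of $n$ linear forms, and it is multilinear if $\cB$ is a family of sets. The point $\theta=\gamma+\frac12(d^++d^-)=\alpha+\frac12d$ lies on the edge, and $q(z)\ge z^\theta$ by the AM-GM inequality.

No exponent of $q$ lies on the edge. Indeed, the integer points of the line through the edge are $\gamma+ud^++(1-u)d^-$ with $u\in\Z$. Every exponent of $q$ exceeds $\gamma$ in some coordinate of the support of $d^+$, and also in some coordinate of the support of $d^-$. This would force $0<u<1$.

Choose $c\in\R^m$ so that the maximum $c_0$ of $\langle c,\cdot\rangle$ over $P(\cB)$ is attained exactly on the edge. Let $p(z)=q(t^{c_1}z_1,\dots,t^{c_m}z_m)$. Then $\capa_\theta(p)\ge t^{c_0}$, while $p_\cB=o(t^{c_0})$ as $t\to\infty$. So \eqref{eq:bad} holds for large $t$.

\medskip
It remains to make the sum over $\cB$ positive. Add $\varepsilon\sum_iz_i$ to each linear factor of $p$. The resulting polynomial $g$ is real stable and has $g_\cB>0$. It dominates $p$ coefficientwise, and it tends to $p$ as $\varepsilon\to0$. Hence $\capa_\cB(g)\ge\capa_\cB(p)>L\,g_\cB$ for small $\varepsilon>0$.

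If $\cB$ is a family of sets, replace $g$ by its multilinear part. This is again real stable \cite[Section~4]{COSW04}, it still dominates $p$, and it has the same sum over $\cB$. Since $L$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
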